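\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}

\title{Balanced simplices are Ramsey in dimension of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for an absolute constant $c>0$ and all large $n$, every coloring of $\E^n$ with at most $e^{cn}$ colors contains a monochromatic unit regular simplex with at least $cn$ vertices. More generally, a $k$-vertex simplex spanned by equally long vectors with a well-conditioned Gram matrix is Ramsey for $r$ colors in dimension $O(k+\log r)$, and canonically Ramsey in dimension $O(k)$. Both orders are best possible.
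\end{abstract}

\section{Introduction}
Euclidean Ramsey theory goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. Let $\E^n$ denote $\R^n$ with the Euclidean distance. Throughout, copies are congruent copies and simplices are affinely independent sets with at least two points. We write $\E^n\xrightarrow{r}T$ if each $r$-coloring of $\E^n$ has a monochromatic copy of $T$, and call $T$ \emph{Ramsey} if for every $r$ this holds for some $n$. The Ramsey sets have recently been characterized~\cite{OpenAI}. Much less is known about how large $n$ has to be.

The basic quantitative result is the theorem of Frankl and R\"odl~\cite{FR}, by which $n=O_T(\log r)$ suffices for every simplex $T$. The known constants grow with the number $k$ of vertices. For the regular simplex, the argument of Kupavskii, Sagdeev and Zakharov~\cite{KSZ} gives $n=O(k\log(kr))$; see~\cite{AKKR} for recent bounds with $k$ fixed. Zakharov~\cite{Zak} found $k$ orthogonal vectors in every subset of the sphere of measure greater than $\exp(-c\min\{\sqrt n,n/k\})$. So these results give boundedly many vertices when the number of colors is exponential, and allow boundedly many colors when the number of vertices is linear. The obvious obstructions are far weaker. One needs $n\ge k-1$, and one needs $n=\Omega(\log r)$ because $(3+o(1))^n$ colors suffice to avoid a single distance~\cite{LR}.

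The canonical version of the problem was introduced by Mao, Ozeki and Wang~\cite{MOW} and developed in~\cite{CX,Fang,GST}. Write $W\Longrightarrow(S;T)$ if every coloring of $W$, with any set of colors, contains a monochromatic copy of $S$ or a \emph{rainbow} copy of $T$, that is, one whose points have distinct colors. Ge, Shu, Xu and Yu~\cite{GSXY} proved that every simplex $T$ has a finite witness $W\Longrightarrow(T;T)$, and asked for useful bounds on the size or dimension of $W$ in terms of $k$ and the geometry of $T$. Canonical theorems have since been proved for products of simplices by Shaw~\cite{Shaw} and for all Ramsey sets by Sagdeev~\cite{Sag}. These proofs iterate product constructions, and the resulting dimensions are very large.

We determine the order of the dimension in both problems for simplices of bounded shape, in the following sense. For $\kappa\ge1$, call $T$ \emph{$\kappa$-balanced} if it has a copy $\{t_1,\dots,t_k\}$ consisting of vectors of a common length $R$ such that all eigenvalues of
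\[
G=\bigl(\ip{t_i}{t_j}/R^2\bigr)_{i,j\le k}
\]
lie in $[1/\kappa,\kappa]$. Regular simplices are $1$-balanced. Every simplex is $\kappa$-balanced for some $\kappa$, and an explicit value is given in Section~\ref{sec:remarks}.

\begin{theorem}\label{thm:ramsey}
There is an absolute constant $C$ such that $\E^n\xrightarrow{r}T$ for every $\kappa$-balanced simplex $T$ with $k$ vertices, every positive integer $r$, and every $n\ge C\kappa^7(k+\log r)$.
\end{theorem}

\begin{theorem}\label{thm:canonical}
There is an absolute constant $C$ such that, for every $\kappa$-balanced simplex $T$ with $k$ vertices and every $n\ge C\kappa^7k$, some finite $W\subseteq\E^n$ satisfies $W\Longrightarrow(T;T)$.
\end{theorem}

For bounded $\kappa$, the least possible dimensions are therefore $\Theta(k+\log r)$ and $\Theta(k)$. In particular, exponentially many colors still force a unit regular simplex with linearly many vertices. No measurability is assumed, but we deduce both theorems from a statement about measurable sets. Let $|A|$ denote Lebesgue measure and $\gamma$ the standard Gaussian measure.

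\begin{theorem}\label{thm:density}
There are absolute constants $c_1,C_1>0$ with the following property. Let $T$ be a $\kappa$-balanced simplex with $k$ vertices, let $n\ge C_1\kappa^7k$, and scale $T$ so that $R^2=\lfloor n/2\rfloor$. If a Borel set $A\subseteq\R^n$ with $0<|A|<\infty$ satisfies
\[
\|\gamma*\one_A\|_2^2\ge\exp(-c_1n/\kappa^6)\,|A|,
\]
then $A$ contains a copy of $T$.
\end{theorem}

\section{Proof of the main results}
We begin with notation. The letters $c,C$ and the $O$-notation refer to positive absolute constants. We put
\[
m=\lfloor n/2\rfloor,\qquad L=c_1n/\kappa^6 .
\]
The constant $c_1$ is chosen small after all other constants in the proof of Theorem~\ref{thm:density}, and then $C_1$ is chosen large. Hence we may assume that $n$ is large and that $L\ge\max\{k,(\log n)^7\}$.

Matrices carry the operator norm and the positive semidefinite order $\preceq$. A \emph{correlation matrix} is positive semidefinite with unit diagonal. For a subspace $H$, let $P_H$ be the orthogonal projection onto $H$, and let $\gamma_s^H$ be the centered Gaussian measure on $H$ with covariance $sI$. We omit $H$ when it is the whole space. We write $N(y,\Sigma)$ for the Gaussian measure with mean $y$ and covariance $\Sigma$.

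A random vector $Z$ is \emph{$K$-subgaussian} if $\Ex\exp(\ip Ze^2/K^2)\le2$ for all unit vectors $e$. Up to a factor $2$ in $K$, it suffices to check this on a $\frac12$-net of the sphere. A bound $\Ex e^{\ip\theta Z}\le Ce^{C|\theta|^2}$ for all $\theta$ implies that $Z$ is $O(1)$-subgaussian. Conversely, a centered $O(1)$-subgaussian vector satisfies $\Ex e^{\ip\theta Z}\le e^{C|\theta|^2}$. See~\cite{Ver} for these facts and the standard Gaussian concentration estimates used below.

The proof of Theorem~\ref{thm:density} has three steps. We first find a subgaussian measure on $A$ which lives very close to a sphere of the correct radius. We then localize $k$ copies of this measure at finer and finer scales, and obtain an approximate copy of $T$. Finally, we move an exact copy rigidly until all its vertices lie in $A$.

\subsection{Some useful tools}
In this subsection $d\in\{m,n\}$. We need the following case of the Gaussian H\"older inequality of Chen, Dafnis and Paouris.

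\begin{theorem}[\cite{CDP}]\label{thm:holder}
Let $Q\preceq pI$ be a $k\times k$ correlation matrix, and let $\xi_1,\dots,\xi_k$ be centered, jointly Gaussian vectors in $\R^d$ with $\Ex\,\xi_i\xi_j\tp=Q_{ij}I$. Then $\Ex\prod_if_i(\xi_i)\le\prod_i(\Ex f_i(\xi_i)^p)^{1/p}$ for all nonnegative measurable $f_i$.
\end{theorem}

The first lemma makes a measure subgaussian about its mean by an exponential tilt.

\begin{lemma}\label{lem:tilt}
Let $\nu$ be a probability measure with $\psi(\theta):=\log\int e^{\ip\theta x}d\nu\le a+b|\theta|+\sigma|\theta|^2$ for all $\theta$, where $a,b,\sigma\ge0$. Let $\beta>0$. There is $\theta_*$ with $|\theta_*|\le b/\beta+\sqrt{a/\beta}$ and $\psi(\theta_*)\ge(\sigma+\beta)|\theta_*|^2$ such that $\nu_*=e^{\ip{\theta_*}x-\psi(\theta_*)}\nu$ has mean $o=2(\sigma+\beta)\theta_*$ and
\[
\int e^{\ip\theta{x-o}}\,d\nu_*\le e^{(\sigma+\beta)|\theta|^2}\qquad\text{for all }\theta .
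\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $\theta_*$ maximize $\psi(\theta)-(\sigma+\beta)|\theta|^2$. Comparison with $\theta=0$ gives the bound on $\psi(\theta_*)$, and hence $\beta|\theta_*|^2\le a+b|\theta_*|$. The mean of $\nu_*$ is $\nabla\psi(\theta_*)=o$. Comparison with $\theta_*+\theta$ gives the last inequality.
\end{proof}

If $k$ vectors have length $\sqrt L$, the matrix they form may have norm $\sqrt{kL}$. The next lemma removes the factor $\sqrt k$. This is what lets $k$ and $\log r$ enter our bound additively.

\begin{lemma}\label{lem:matrix}
For each $i\le k$, fix the law of a pair $(\xi_i,u_i)$ of vectors in $\R^d$ such that $\xi_i$ is standard Gaussian, $u_i$ is $O(1)$-subgaussian, and $|u_i|=O(\sqrt L)$ with probability at least $1-e^{-L}$. Couple the $\xi_i$ as in Theorem~\ref{thm:holder}, and sample each $u_i$ independently from its conditional law given $\xi_i$. With probability at least $0.9$, the matrix $U$ with rows $u_i$ has norm $O(p\sqrt L)$.
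\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Replace $u_i$ by $0$ when it exceeds the stated length, and subtract the mean to get $v_i$. The truncation changes $U$ with probability at most $ke^{-L}$, and the matrix of means has norm $O(\sqrt k)$. So it suffices to treat the $v_i$, which satisfy $|v_i|^2\le CL$ and $\Ex e^{\ip\theta{v_i}}\le e^{C|\theta|^2}$.

Let $v_1',\dots,v_k'$ be independent with the same individual laws, and put $M=\sup_{|a|\le1}\Ex\exp(c|\sum_ia_iv_i'|^2)<\infty$. Write $S_J=\sum_{i\in J}a_iv_i'$. The diagonal part of $|\sum_i a_iv_i'|^2$ is at most $CL$. The rest is the average of $4\ip{S_J}{S_{J^c}}$ over all subsets $J$. For small $c$,
\[
\Ex e^{4c\ip{S_J}{S_{J^c}}}\le\Ex e^{16c^2C|S_J|^2}\le M^{1/2}.
\]
By Jensen's inequality $M\le e^{O(L)}M^{1/2}$, so $M\le e^{O(L)}$.

Let $g$ be an independent standard Gaussian vector, $\lambda=\sqrt{2c}$ and $|a|=1$. By Theorem~\ref{thm:holder} and Jensen's inequality,
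\[
\Ex\exp\Bigl(\frac c{p^2}\Bigl|\sum_ia_iv_i\Bigr|^2\Bigr)
=\Ex_g\Ex\prod_ie^{\lambda a_i\ip g{v_i}/p}
\le\Bigl(\Ex_g\prod_i\Ex e^{\lambda a_i\ip g{v_i}}\Bigr)^{1/p}\le M^{1/p}.
\]
Now apply Markov's inequality to each $a$ in a $\frac12$-net of size at most $5^k\le5^L$.
\end{proof}

Our last tool steers a Brownian motion into a set when only some directions are available for steering. It uses a projected form of F\"ollmer's drift; see~\cite{Leh}. Fix a Borel set $B\subseteq\R^d$, a time $\tau>0$ and a subspace $H$, and let $W_t$ be a standard Brownian motion. Call $w$ \emph{aligned} if $|P_Hw|^2>\frac34|w|^2$. For $0\le t<\tau$, put
\[
h_t=\gamma_{\tau-t}*\one_B,\qquad v_t=\nabla\log h_t,\qquad \beta_t=|\nabla h_t|^2\,\one\{\nabla h_t\text{ is aligned}\}.
\]
There is an absolute $c_0>0$ such that, for a uniformly random $H$ of any given dimension at most $d/2$, each fixed $w$ is aligned with probability at most $e^{-2c_0d}$. We say that $x$ is \emph{$(H,\tau)$-good for $B$} if
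\[
\text{(G1)}\quad h_0(x)\ge e^{-2L},\qquad\qquad
\text{(G2)}\quad \Ex\int_0^\tau\beta_t(x+W_t)\,dt\le e^{-c_0d}.
\]
The martingale $h_t(x+W_t)$ takes values in $[0,1]$, so $\Ex\int_0^\tau|\nabla h_t(x+W_t)|^2dt\le1$. Hence, for any fixed $B,x,\tau$ and such a random $H$,
\begin{equation}\label{eq:generic}
\Prob_H\bigl(\text{(G2) fails}\bigr)\le e^{-c_0d}.
\end{equation}

\begin{lemma}\label{lem:steer}
Let $x$ be $(H,\tau)$-good for $B$, and let $2L\le\Lambda\le10^{-4}c_0d$. Suppose that $X_0=x$ and that, up to a stopping time $\zeta\le\tau$,
\[
dX_t=dW_t+b_t\,dt,\qquad b_t=a_t+30\,\Pi_tv_t(X_t).
\]
Here $a_t$ is adapted with $\int|a_t|^2dt\le\Lambda$, and $\Pi_t$ is an adapted orthogonal projection such that each unit vector in $\ker\Pi_t$ is within distance $1/100$ of $H$. Then there is a continuous nonnegative supermartingale $M_t$ with $M_0\le3$ and the following properties.
\begin{enumerate}[(i)]
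\item Until $M$ first reaches $e^\Lambda$, we have $\int_0^t|b_s|^2ds\le6000\Lambda$.
\item Let $\mathcal S$ be the event that $\zeta=\tau$ and $M$ stays below $e^\Lambda$. Then $X_\tau\in B$ almost surely on $\mathcal S$, and $\Prob(\mathcal S,\ X_\tau\in\cdot\,)\le e^{6001\Lambda}N(x,\tau I)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
Integrals are over $[0,t]$ and along the path. If $w$ is not aligned, then $|w-\Pi_tw|\le(\frac{\sqrt3}2+\frac1{100})|w|$, so $|\Pi_tw|^2\ge|w|^2/10$. By It\^o's formula, the drift of $1/h_t(X_t)$ is $1/h_t(X_t)$ times
\[
|v|^2-\ip vb\le2|v|^2+\tfrac14|a|^2-30|\Pi v|^2 .
\]
Put $I_t=\int|v|^2\one\{v\text{ is aligned}\}$. It follows that
\[
Z_t=h_t(X_t)^{-1}\exp\Bigl(\int|v|^2-3I_t-\tfrac14\int|a|^2\Bigr)
\]
is a nonnegative supermartingale with $Z_0\le e^\Lambda$. Next put $\mathcal E^\pm_t=\exp(\pm\int\ip b{dW}-\frac12\int|b|^2)$ and $g_t(z)=\Ex\int_t^\tau\beta_s(z+W_{s-t})\,ds$. Along a Brownian path, $\int\beta+g_t$ is a martingale. By Girsanov's theorem, $Z_t'=\mathcal E_t^-(\int\beta+g_t(X_t))$ is therefore a nonnegative local martingale, and $Z_0'\le e^{-c_0d}$. We take
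\[
M=e^{-\Lambda}Z+e^{c_0d}Z'+\mathcal E^+ .
\]

Suppose that $M\le e^\Lambda$ and $I\le1$ on $[0,t]$. Then $h^{-1}\exp\int|v|^2\le e^{3\Lambda}$ on this interval. Thus $h\ge e^{-3\Lambda}$ and $\int|v|^2\le3\Lambda$, which gives $\int|b|^2\le6000\Lambda$. Also
\[
1/\mathcal E^-_t=\mathcal E_t^+\exp\int|b|^2\le e^{6001\Lambda},\qquad
I_t\le e^{6\Lambda}\int\beta\le e^{6\Lambda}Z'_t/\mathcal E_t^-\le e^{6008\Lambda-c_0d}<1 .
\]
By continuity, $I$ cannot reach $1$ before $M$ reaches $e^\Lambda$. This proves (i).

Switch off the drift at time $\zeta$ or when $M$ reaches $e^\Lambda$, whichever comes first. By (i) and Girsanov's theorem, reweighting by $\mathcal E^-_\tau$ makes $X$ a Brownian motion. So the law of the path, restricted to $\mathcal S$, is at most $e^{6001\Lambda}$ times Wiener measure. In particular $h_t(X_t)\to\one_B(X_\tau)$ almost surely on $\mathcal S$. As $h_t(X_t)\ge e^{-3\Lambda}$, this proves (ii).
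\end{proof}

In our applications the drift is, on each of finitely many time intervals, a smooth function of the current positions. So the equation has a solution up to the stopping times that we use.

\subsection{Proof of Theorem~\ref{thm:density}}
The first step needs some care. Lemma~\ref{lem:tilt} gives a subgaussian measure but moves its center, which changes the radius. Correcting the radius can in turn destroy the subgaussian property. We alternate the two operations at decreasing scales. Put $\tau_0=10^{-7}$.

\begin{lemma}\label{lem:sphere}
Let $B\subseteq\R^m$ be Borel. Suppose that the set of points $x$ which are $(\R x,\tau_0)$-good for $B$ has $\gamma_{1-\tau_0}$-measure at least $e^{-L}/3$. Then, for an absolute constant $K$, some translate of $B$ carries a $K$-subgaussian probability measure $\mu$ such that $\bigl||x|^2-m\bigr|\le m^{-4}$ almost surely and $\mu\le e^{KL}N(y,I)$ for some $y$ with $|y|^2\le KL$.
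\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Let $\ell=\log m$ and $\Lambda=C_2L$, where $C_2$ is a large absolute constant. Put $s_j=2^{-j}\tau_0$ for $0\le j\le J$, where $J=O(\ell)$ is least with $s_J\le m^{-10}$. Put $s_{J+1}=0$ and $T_j=\tau_0-s_j$. We run the process of Lemma~\ref{lem:steer} with $\tau=\tau_0$ and $H=\R X_0$, in phases $[T_j,T_{j+1}]$, and reweight the paths between phases.

For $j\le J$ we construct a law $\Prob_j$ of the path up to time $T_j$, and deterministic vectors $\theta_j$ and $o_j=o_{j-1}+2\sigma_j\theta_j$. Here $o_{-1}=0$, $\sigma_0=1$ and $\sigma_{j+1}=\sigma_j+s_j+(j+1)^{-2}\le3$. They will have the following properties.
\begin{enumerate}[(a)]
\item Under $\Prob_j$ we have $\Ex\exp\ip\theta{X_{T_j}-o_j}\le e^{\sigma_j|\theta|^2}$ for all $\theta$.
\item $|\theta_0|=O(\sqrt L)$, and $|\theta_j|=O(j^2\sqrt{s_j\Lambda})$ for $j\ge1$.
\item Almost surely, $|X_{T_j}-o_{j-1}|^2-m(1-s_j)$ is $O(\sqrt{mL})$ for $j=0$ and $O(\sqrt{ms_j\ell})$ for $j\ge1$.
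\end{enumerate}
To start, condition $\gamma_{1-\tau_0}$ on the good points which satisfy (c). This set has measure at least $e^{-L}/4$. Lemma~\ref{lem:tilt} with $a=L+\log4$, $b=0$ and $\sigma=\beta=\frac12$ gives $\theta_0$ and $\Prob_0$.

In phase $j$, put $e_j=|X_{T_j}-o_j|^2-m(1-s_j)$, let $\Pi_t$ be the projection onto $(X_t-o_j)^\perp$, and take
\[
a_t=-\frac{e_j\,(X_t-o_j)}{2(T_{j+1}-T_j)\,|X_t-o_j|^2}.
\]
We stop and discard a path as soon as it violates one of the conditions
\begin{gather*}
|\ip{\theta_j}{X_{T_j}-o_j}|\le C|\theta_j|\sqrt\ell,\qquad |W_t-W_{T_j}|\le2\sqrt{ms_j},\\
\Bigl|\int_{T_j}^t\ip{X_s-o_j}{dW_s}\Bigr|\le C\sqrt{ms_j\ell},\qquad M_t\le m^{20}M_{T_j}.
\end{gather*}

We check that the hypotheses of Lemma~\ref{lem:steer} persist on retained paths. First, $M\le3m^{20(J+1)}<e^\Lambda$. Next, (b), (c) and the first condition give $e_0=O(\sqrt{mL})$ and $e_j=O(\ell^3\sqrt{ms_j}+j^4s_j\Lambda)$ for $j\ge1$. As long as $|X_t-o_j-X_0|\le\sqrt m/200$, the condition on $\ker\Pi_t$ holds, we have $\frac12\sqrt m\le|X_t-o_j|\le2\sqrt m$, and
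\[
\int|a_t|^2dt\le\sum_j\frac{2e_j^2}{ms_j}=O(L+\ell^7+\Lambda^2/m)\le\Lambda .
\]
The implied constants here do not depend on $C_2$. Lemma~\ref{lem:steer}(i) now gives
\[
|X_t-o_j-X_0|\le7\sqrt{m\tau_0}+O(\sqrt\Lambda)<\sqrt m/400 .
\]
This estimate also holds just after a change of center. By continuity the threshold $\sqrt m/200$ is never reached.

Each of the four conditions fails in phase $j$ with probability at most $m^{-20}$, by (a) and the usual maximal inequalities. On retained paths, It\^o's formula gives
\begin{equation}\label{eq:radius}
|X_{T_{j+1}}-o_j|^2-m(1-s_{j+1})=2\int_{T_j}^{T_{j+1}}\ip{X_s-o_j}{dW_s}=O(\sqrt{ms_j\ell}).
\end{equation}
The drift moves the point by $O(\sqrt{s_j\Lambda})$ during the phase, and the Brownian increment is independent of the past. Hence, conditionally on retention,
\begin{equation}\label{eq:mgf}
\log\Ex\exp\ip\theta{X_{T_{j+1}}-o_j}\le m^{-19}+C\sqrt{s_j\Lambda}\,|\theta|+(\sigma_j+s_j)|\theta|^2 .
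\end{equation}
If $j<J$, apply Lemma~\ref{lem:tilt} with $\beta=(j+1)^{-2}$ to obtain $\theta_{j+1}$. Let $\Prob_{j+1}$ be the conditional law reweighted by $\exp\ip{\theta_{j+1}}{X_{T_{j+1}}-o_j}$. Then (a)--(c) hold for $j+1$.

After phase $J$, let $\mu$ be the law of $X_{\tau_0}-o_J$ conditioned on retention. It is carried by $B-o_J$, by Lemma~\ref{lem:steer}(ii). It is $O(1)$-subgaussian by~\eqref{eq:mgf}, and it lies in the required shell by~\eqref{eq:radius}. The normalizing constants of the tilts are at least $1$, and on retained paths
\[
\sum_{j\le J}\ip{\theta_j}{X_{T_j}-o_{j-1}}\le\sum_{j\le J}\bigl(C|\theta_j|\sqrt\ell+6|\theta_j|^2\bigr)=O(L).
\]
So all the conditioning and reweighting multiplies the law of the path by at most $e^{O(L)}$. By Lemma~\ref{lem:steer}(ii), the law of $X_{\tau_0}$ is at most $e^{O(L)}\gamma_{1-\tau_0}*\gamma_{\tau_0}=e^{O(L)}\gamma$. Take $y=-o_J$, which has length $O(\sqrt L)$ by (b).
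\end{proof}

The second step is a discrete localization scheme, in the spirit of Eldan's stochastic localization~\cite{Eld}. Replace $B$ by the translate from Lemma~\ref{lem:sphere}, and let $B_0=\{x\in B:||x|^2-m|\le m^{-4}\}$. Enlarge $K\ge1$ so that $\Ex e^{\ip\theta Z}\le e^{|\theta|^2}$ for all $\theta$ implies that $Z$ is $K$-subgaussian.

A \emph{state of shape $\Sigma$} consists of a Borel function $f:\R^m\to[0,1]$ vanishing outside $B_0$, a point $y$, and an \emph{anchor} $b\in\R^m$. We require that its \emph{mass} $\delta=\int f\,dN(y,\Sigma)$ is at least $e^{-2KL}$, and that a random point $X$ with law $\delta^{-1}fN(y,\Sigma)$ satisfies
\[
\Sigma^{-1/2}(X-b)\text{ is $K$-subgaussian},\qquad|\Sigma^{-1/2}(y-b)|\le2\sqrt{KL}.
\]
Lemma~\ref{lem:sphere} gives a state of shape $I$, anchor $0$ and mass $e^{-KL}$.

\begin{lemma}\label{lem:refine}
Consider a state of shape $\Sigma$, anchor $b$ and mass $\delta\ge4e^{-2KL}$, and let $0\prec\Sigma'\preceq\Sigma/2$. Put $D=\Sigma^{1/2}(I-\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})^{1/2}$, so that $DD\tp=\Sigma-\Sigma'$. There is a random state of shape $\Sigma'$ and mass at least $\delta/4$, whose anchor $b'$ is the mean of its law, such that
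\[
b'=b+D\xi+\Sigma^{1/2}u
\]
for a pair $(\xi,u)$ satisfying the hypotheses of Lemma~\ref{lem:matrix}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
After an affine change of coordinates, $\Sigma=I$ and $b=0$. Let $\mathcal N$ be a finite $\frac12$-net of the unit sphere, and let $w$ be a probability vector on $\mathcal N$. The function $\varphi_w(x)=\sum_{e\in\mathcal N}w_e\exp(\ip xe^2/K^2)$ is convex, and $\Ex\varphi_w(X)\le2$. So $f_w=f\one\{\varphi_w\le4\}$ has mass at least $\delta/2$. Consequently
\[
S=\Bigl\{z:\int f_w\,dN(y+Dz,\Sigma')\ge\delta/4\Bigr\}
\]
has $\gamma(S)\ge\delta/4$. Given a standard Gaussian $\xi$, choose measurably a point $z$ from a countable dense subset of $S$ with $|z-\xi|\le\operatorname{dist}(\xi,S)+1$. By Gaussian concentration, $|z-\xi|=O(\sqrt L)$ with probability at least $1-e^{-L}$.

Apply Lemma~\ref{lem:tilt}, with $\sigma=\beta=\frac12$ and $a=2KL$ and no linear term, to the normalization of $f_wN(y+Dz,\Sigma')$, in coordinates where this Gaussian is standard. The tilt moves the center of the Gaussian to $\theta_*$, where $|\theta_*|\le2\sqrt{KL}$. It multiplies the mass by $e^{\psi(\theta_*)-|\theta_*|^2/2}\ge1$, and the new mean is $2\theta_*$. We obtain a state of shape $\Sigma'$ and mass at least $\delta/4$, anchored at its mean $b'$. By convexity $\varphi_w(b')\le4$. Moreover $|b'-D\xi|\le|z-\xi|+O(\sqrt L)$.

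Consider all joint laws of a standard Gaussian $\xi$ and a state of this kind, with countably many possible values, for which $|b'-D\xi|\le C\sqrt L$ with probability at least $1-e^{-L}$. The finite vectors $(\Ex\exp(\ip{b'}e^2/K^2))_{e\in\mathcal N}$ arising from these laws form a convex set. We have shown that, for each $w$, this set has a member with $w$-average at most $4$. By the separation theorem, it has a member with all coordinates less than $5$. For the corresponding law, $b'$ is $O(1)$-subgaussian, and hence so is $u=b'-D\xi$.
\end{proof}

We now refine $k$ states at once, using the correlations between their Gaussian vectors to control the Gram matrix. The shapes are made thin in the directions of the anchors. Then the errors of each round are small enough to be corrected in the next.

\begin{lemma}\label{lem:approx}
Under the hypothesis of Lemma~\ref{lem:sphere}, there is a copy of $T$ in $\R^m$ each of whose vertices is within distance $4m^{-3/2}$ of a point of $B$.
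\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $q=c/\sqrt\kappa$ with $c$ small, and let $\eta_j=q^j$. At stage $j$ we have $k$ states of a common shape $\Sigma_j$ and mass at least $4^{-j}e^{-KL}$. Their anchors are the rows of a $k\times m$ matrix $Y_j$. Initially all states are the one from Lemma~\ref{lem:sphere}, so $\Sigma_0=I$ and $Y_0=0$. The later shapes are defined by
\[
\Sigma_{j+1}^{-1}=\eta_{j+1}^{-2}\Bigl(I+\frac{Y_j\tp Y_j}{\eta_j^2m}\Bigr).
\]
Thus $\Sigma_j\preceq\eta_j^2I$ and $\tr\Sigma_j=\eta_j^2(m-O(k))$. Put $R_j=mG-Y_jY_j\tp$. For $j\ge1$ we maintain that the anchors are the means, and that
\begin{equation}\label{eq:invariant}
\|R_j-\eta_j^2mI\|\le\eta_j^2m/10,\qquad\|Y_j-Y_{j-1}\|\le C\eta_{j-1}\sqrt{\kappa m}.
\end{equation}
We stop at the first $j$ with $\eta_j\le m^{-2}$. There are $O(\log m)$ stages, so all masses remain above $4e^{-2KL}$. Suppose that we have reached stage $j$ and $\eta_j>m^{-2}$.

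First we compare consecutive shapes. For $j\ge1$, \eqref{eq:invariant} gives $Y_{j-1}\tp Y_{j-1}\preceq2Y_j\tp Y_j+C\kappa\eta_{j-1}^2mI$. Therefore $\Sigma_j^{-1}\preceq C\kappa q^2\Sigma_{j+1}^{-1}$, and $\Sigma_{j+1}\preceq\Sigma_j/2$ by the choice of $q$. The definition of $\Sigma_j$ also gives $\|Y_{j-1}\Sigma_j^{1/2}\|\le\eta_j\eta_{j-1}\sqrt m$, whence
\begin{equation}\label{eq:thin}
\|Y_j\Sigma_j^{1/2}\|\le Cq^{-1}\eta_j^2\sqrt{\kappa m}.
\end{equation}
Both conclusions are immediate for $j=0$.

Next we choose the correlations. Put
\[
Q'=\frac{R_j-\eta_{j+1}^2mI}{(\eta_j^2-\eta_{j+1}^2)m},
\]
and let $Q$ be $Q'$ with its diagonal replaced by ones. We claim that $0\preceq Q\preceq2\kappa I$ and $\|Q-Q'\|=O(\sqrt{L/m})$. For $j=0$ this holds because $Q=Q'=(G-q^2I)/(1-q^2)$. For $j\ge1$, the law of each state is at most $e^{2KL}N(y,\Sigma_j)$. Bernstein's inequality for $|X-y|^2$ under this Gaussian gives
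\begin{equation}\label{eq:variance}
\Ex|X-b|^2=\Ex|X-y|^2-|y-b|^2=\eta_j^2\bigl(m+O(\sqrt{mL})\bigr).
\end{equation}
Since $X\in B_0$, the corresponding diagonal entry of $R_j$ is $m-|b|^2=\Ex|X-b|^2+O(m^{-4})$. So the diagonal entries of $Q'$ are $1+O(\sqrt{L/m})$. As $\|Q'-I\|\le1/5$ by~\eqref{eq:invariant}, the claim follows.

Apply Lemma~\ref{lem:refine} to each state, and couple the outcomes by Lemma~\ref{lem:matrix} with this $Q$ and $p=2\kappa$. Then
\[
Z:=Y_{j+1}-Y_j=Q^{1/2}\Gamma D\tp+U\Sigma_j^{1/2},
\]
where $\Gamma$ is a $k\times m$ matrix of independent standard Gaussians. By Lemma~\ref{lem:matrix} and the standard net estimates for Gaussian matrices, some outcome satisfies
\begin{gather*}
\|U\|\le C\kappa\sqrt L,\qquad\|\Gamma\|\le C\sqrt m,\qquad\|\Gamma D\tp Y_j\tp\|\le C\sqrt k\,\|Y_jD\|,\\
\|\Gamma D\tp D\Gamma\tp-\tr(D\tp D)I\|\le C\eta_j^2\sqrt{km}.
\end{gather*}
Fix such an outcome. Since $\kappa L\le m$, we have $\|Z\|\le C\eta_j\sqrt{\kappa m}$ with a constant that does not depend on earlier stages. We also have $\|Y_jD\|\le\|Y_j\Sigma_j^{1/2}\|$ and $\tr(D\tp D)=(\eta_j^2-\eta_{j+1}^2)m+O(\eta_j^2k)$. With~\eqref{eq:thin} and $k\le L$, these bounds give
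\[
\|Y_jZ\tp\|+\|ZZ\tp-(\eta_j^2-\eta_{j+1}^2)mQ'\|\le C\kappa^{3/2}q^{-1}\eta_j^2\sqrt{mL}.
\]
Now $R_{j+1}=R_j-ZZ\tp-Y_jZ\tp-ZY_j\tp$, so
\[
\|R_{j+1}-\eta_{j+1}^2mI\|\le C\kappa^{3/2}q^{-3}\sqrt{L/m}\cdot\eta_{j+1}^2m=O(\sqrt{c_1})\,\eta_{j+1}^2m .
\]
This proves~\eqref{eq:invariant} for $j+1$.

At the final stage $\|R_j\|\le2m^{-3}$. The rows of $Y^*=(mG)^{1/2}(Y_jY_j\tp)^{-1/2}Y_j$ have Gram matrix $mG$, so they form a copy of $T$. Moreover
\[
\|Y^*-Y_j\|=\|(mG)^{1/2}-(Y_jY_j\tp)^{1/2}\|\le\|R_j\|^{1/2}\le2m^{-3/2}.
\]
By~\eqref{eq:variance}, each anchor is within $2m^{-3/2}$ of a point of $B$.
\end{proof}

We can now prove Theorem~\ref{thm:density}. Write $\|f\|_*=\|\gamma*f\|_2$. By Plancherel's theorem, $\|f\|_*^2\le\ip f{\gamma_s^V*f}\le\|f\|_2^2$ for every subspace $V$ and every $s\le2$. If $A'\subseteq A$ is Borel and $E=\{x\in A':\gamma^V_s*\one_{A'}(x)<e^{-2L}\}$, it follows that
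\begin{equation}\label{eq:sparse}
\|\one_E\|_*\le e^{-L}|A|^{1/2}.
\end{equation}
This is negligible compared with $\|\one_A\|_*\ge e^{-L/2}|A|^{1/2}$.

Put $\tau=n^{-2}$. By~\eqref{eq:generic}, there is an $m$-dimensional subspace $H$ such that the points of $A$ failing (G2) for $A,H,\tau$ have measure at most $e^{-c_0n}|A|$. Let $A_1$ be the set of points of $A$ that are $(H,\tau)$-good for $A$, and let $A_2=\{x\in A_1:\gamma^H_{\tau_0}*\one_{A_1}(x)\ge e^{-2L}\}$. Two applications of~\eqref{eq:sparse} give $\|\one_{A_2}\|_*^2\ge e^{-L}|A|/2$.

Let $X$ have law $\gamma^H_{1-\tau_0}$. For $w\in\R^n$, put $B_w=(A_1-w)\cap H$ and $p(w)=\Prob(w+X\in A_2)$. Let $p'(w)$ be the probability that $w+X\in A_2$ but $X$ is not $(\R X,\tau_0)$-good for $B_w$, as a subset of $H$. Only (G2) can fail here. Substituting $x=w+X$ and applying~\eqref{eq:generic} to the random line $\R X$, we get $\int p'\le e^{-c_0m}|A|$. Since $\int p^2\ge\|\one_{A_2}\|_*^2$, we have
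\[
\int p\,(p-p')\ge\tfrac13e^{-L}|A|\ge\tfrac13e^{-L}\int p .
\]
So $p(w)-p'(w)\ge e^{-L}/3$ for some $w$, and Lemma~\ref{lem:approx} applies to $B_w$. We obtain a copy $\{x_1^*,\dots,x_k^*\}\subseteq w+H$ of $T$ and points $x_i\in A_1$ with $|x_i-x_i^*|\le1/n$.

Run $k$ processes $X_i$ as in Lemma~\ref{lem:steer}, for the set $A$ and with $\Lambda=2L$. They start at the $x_i$, have $a_i=(x_i^*-x_i)/\tau$, and are driven by the \emph{same} Brownian motion. Put
\[
d_i(t)=30\int_0^t\Pi_sv_s(X_i(s))\,ds,\qquad z_i(t)=x_i^*+W_t+d_i(t),
\]
and let $\Pi_t$ be the projection orthogonal to all differences $z_i(t)-z_j(t)$. The derivative of $z_i-z_j$ is orthogonal to $z_i-z_j$. Hence the $z_i(t)$ form a copy of $T$ at all times.

Stop when one of the $k$ supermartingales reaches $e^\Lambda$ or when $\sum_i|d_i|^2$ reaches $1$. Before this time, a unit vector in $\ker\Pi_t$ has the form $\sum_i\alpha_i(x_i^*+d_i)$ with $\sum_i\alpha_i=0$. Here $\sum_i\alpha_ix_i^*$ lies in $H$ and has length at least $|\alpha|\sqrt{m/\kappa}$, while $|\sum_i\alpha_id_i|\le|\alpha|$. So the unit vector is within $1/100$ of $H$, and Lemma~\ref{lem:steer} applies. By part (i), $\sum_i|d_i|^2=O(kL/n^2)<1$, so the second reason for stopping never occurs. The first has probability at most $3ke^{-2L}<1$. With positive probability, part (ii) therefore gives $z_i(\tau)=X_i(\tau)\in A$ for all $i$. This proves Theorem~\ref{thm:density}.\qed

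\subsection{Proofs of Theorems~\ref{thm:ramsey} and~\ref{thm:canonical}}
It remains to pass from arbitrary colorings to measurable sets. We average over translations and keep only the continuous characters. To our knowledge this strategy originates in OpenAI's work on colorings of the plane; see~\cite{Dav,KKV} for related transfer theorems for forbidden distances. In high dimensions the following direct argument suffices. Below, $dg$ is the Haar probability measure on $SO(n)$.

\begin{lemma}\label{lem:transfer}
Let $T=\{t_1,\dots,t_k\}\subseteq\R^n$ be linearly independent, let $n\ge4k$, and fix any coloring of $\E^n$. There are a $\sigma$-finite measure space $(\Omega,\mu)$, a measurable $F:\Omega\times\R^n\to[0,1]$, and a measure $\nu$ on $\R^n$ of total mass at most $1$, such that for all $x,y$,
\[
\int F(\omega,x)\,d\mu\le1,\qquad\int F(\omega,x)F(\omega,y)\,d\mu=\int e^{\mathrm i\ip\xi{x-y}}d\nu(\xi),
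\]
and the following hold.
\begin{enumerate}[(i)]
\item If no copy of $T$ is monochromatic, then $\iint\prod_iF(\omega,x+gt_i)\,d\mu\,dg=0$ for all $x$.
\item If no copy of $T$ is rainbow, then $\sum_{i<j}\iint F(\omega,gt_i)F(\omega,gt_j)\,d\mu\,dg\ge1$.
\item If at most $r$ colors are used, then $\nu(\{0\})\ge1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We start with the contraction used in~\cite{FR,GSXY}. For a small rational $\lambda>0$, choose $a_1,\dots,a_k\in\R^k\subseteq\R^n$ with $\ip{a_i}{a_j}=\ip{t_i}{t_j}-\lambda^2\delta_{ij}$. Let $E_1,\dots,E_k$ be three-dimensional coordinate subspaces, orthogonal to each other and to $\R^k$. For all $u_i\in E_i$ of length $\lambda$, the tuple $(a_i+u_i)_i$ is a rotation of $(t_i)_i$.

Let $\F\subseteq\R$ be a countable real closed field containing the coordinates of the $a_i$. The coloring gives an equivalence relation on $\F^n$. The closure of its orbit under translations is compact, so it carries a translation-invariant probability measure. The hypotheses of (i)--(iii) pass to every relation in this closure. Let $\Omega$ be the space of nonempty subsets of $\F^n$, and let $\mu(\mathcal A)$ be the expected number of equivalence classes that belong to $\mathcal A\subseteq\Omega$. Translations give commuting unitary operators $V_x$ on $L^2(\mu)$. For $f(\omega)=\one\{0\in\omega\}$ we have $V_xf(\omega)=\one\{x\in\omega\}$ and $\int f\,d\mu=1$.

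Let $\bar f$ be the spectral projection of $f$ onto the set of continuous characters $x\mapsto e^{\mathrm i\ip\xi x}$, which is a $\sigma$-compact subset of the dual of $\F^n$. Let $\nu$ be the spectral measure of $\bar f$, viewed on $\R^n$. Let $\nu'$ be that of $f-\bar f$. Under the hypothesis of (iii) we have $\mu(\Omega)\le r$, so $\nu(\{0\})\ge\ip f1^2/\mu(\Omega)\ge1/r$.

We need finitely valued random variables $\rho_N\in\F\cap[0,1)$ such that
\begin{equation}\label{eq:wild}
\Ex\,\phi(\rho_N)\to0\quad\text{for every discontinuous character $\phi$ of $\F$}.
\end{equation}
Take the fractional part of a uniform element of the $N$-th set of a F\o lner sequence in $\F/\mathbb Z$. To check~\eqref{eq:wild}, write $\phi(t)=\phi_0(t)e^{\mathrm ist}$ with $\phi_0(1)=1$. For every integer $j$, the character $\phi_0(t)e^{2\pi\mathrm ijt}$ of $\F/\mathbb Z$ is nontrivial, so its averages tend to $0$. For the same reason $\rho_N$ equidistributes in $[0,1)$. Approximating $e^{\mathrm ist}$ in $L^1[0,1)$ by trigonometric polynomials gives~\eqref{eq:wild}.

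Average $V_xf$ over vectors $x$ with independent coordinates distributed as $\rho_N/j$. By~\eqref{eq:wild}, these averages approach $\bar f$ in $L^2$ when first $N\to\infty$ and then $j\to\infty$. Thus $0\le\bar f\le1$ and $\int\bar f\,d\mu\le1$. The map $x\mapsto V_x\bar f$ extends continuously to $\R^n$. Let $F$ be a jointly measurable version of this extension.

For a discontinuous character $\chi$ of $\F^n$, the vectors $v$ such that $t\mapsto\chi(tv)$ is continuous form a proper $\F$-subspace $C_\chi$. Fix a unit vector $e_i$ with coordinates in $\F$ in the first coordinate plane of $E_i$. Let $z$ be uniform on $M$ points of the unit circle in $\F^2$, and let $u_i\in E_i$ be independent copies of $\lambda(\rho_Nz,\sqrt{1-\rho_N^2})$. If $g\in SO(n)$ has entries in $\F$ and $z'$ is an independent copy of $z$, then
\[
|\Ex\,\chi(gu_i)|^2\le\Ex\,\chi\bigl(\rho_N\lambda\,g(z-z',0)\bigr).
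\]
If $ge_i\notin C_\chi$, then $g^{-1}C_\chi$ meets the plane in at most a line. In that case $g(z-z',0)\in C_\chi$ with probability at most $2/M$. By~\eqref{eq:wild},
\begin{equation}\label{eq:error}
\limsup_{N\to\infty}\|\Ex\,V_{gu_i}(f-\bar f)\|_2^2\le2/M+\nu'\{\chi:ge_i\in C_\chi\}.
\end{equation}
Choose $g$ from finitely supported measures on rational rotations which converge weakly to Haar measure. For each $\chi$, the set of $g$ with $ge_i$ in the real span of $C_\chi$ is closed and Haar-null. So the expectation of the last term in~\eqref{eq:error} tends to $0$.

Let $I$ be a set of at least two indices, and consider $\Ex\int\prod_{i\in I}V_{g(a_i+u_i)}f\,d\mu$. Replace the factors $f$ by $\bar f$ one at a time. The other factors have a product of $L^2$-norm at most $1$ and do not involve $u_i$. By~\eqref{eq:error}, the total change can be made arbitrarily small while the law of $g$ tends to Haar measure. The new integrand is continuous in $(g,u)$, so the new expression tends to $\iint\prod_{i\in I}F(\omega,gt_i)\,d\mu\,dg$. In case (i), the original expression vanishes for $I=\{1,\dots,k\}$, and translation invariance gives the claim for all $x$. In case (ii), the original expressions for the pairs $I$ sum to at least $1$.
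\end{proof}

Let $T$ and $n$ be as in Theorem~\ref{thm:ramsey} or~\ref{thm:canonical}, and rescale so that $R^2=m$. Consider a coloring of $\E^n$ with no monochromatic copy of $T$, and apply Lemma~\ref{lem:transfer}. We claim that
\begin{equation}\label{eq:alpha}
\alpha:=\int e^{-|\xi|^2}d\nu(\xi)<8e^{-L/2}.
\end{equation}
Suppose not. For a cube $\mathcal Q$, let $F_\omega=F(\omega,\cdot)\one_{\mathcal Q}$. As $\mathcal Q$ grows, $|\mathcal Q|^{-1}\int\|\gamma*F_\omega\|_2^2\,d\mu\to\alpha$, while $\int\|F_\omega\|_1\,d\mu\le|\mathcal Q|$. So for some $\mathcal Q$ and $\omega$,
\[
\|F_\omega\|_*^2>\tfrac\alpha2\|F_\omega\|_1,\qquad\iint\prod_iF_\omega(x+gt_i)\,dx\,dg=0 .
\]
Let $A$ be the set of Lebesgue density points of $\{F_\omega\ge\alpha/8\}$. Then $|A|\le8\|F_\omega\|_1/\alpha$ and $\|F_\omega\one_{A^c}\|_2^2\le\frac\alpha8\|F_\omega\|_1$. By the triangle inequality,
\[
\|\one_A\|_*^2>\tfrac\alpha8\|F_\omega\|_1\ge(\alpha/8)^2|A|\ge e^{-L}|A|.
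\]
Theorem~\ref{thm:density} gives a copy $x_0+g_0T\subseteq A$. Its vertices are density points, so the continuous function $g\mapsto\int\prod_i\one_A(x+gt_i)\,dx$ is positive near $g_0$. This contradicts the choice of $\omega$ and proves~\eqref{eq:alpha}.

If the coloring uses $r$ colors, then $\alpha\ge1/r$. This contradicts~\eqref{eq:alpha} when $n\ge C\kappa^7(k+\log r)$, and Theorem~\ref{thm:ramsey} follows.

Suppose instead that the coloring has no rainbow copy of $T$. Let $\Phi(u)=\Ex e^{\mathrm iu\vartheta}$, where $\vartheta$ is a coordinate of a uniform unit vector in $\R^n$. Its density is proportional to $(1-t^2)^{(n-3)/2}$. Move the contour of integration to $z=t+\mathrm i(1-t^2)/\sqrt n$, on which $|1-z^2|^2\le(1-t^2)^2(1+7/n)$. For $u\ge0$ this gives
\[
|\Phi(u)|\le C\,\Ex e^{-u(1-\vartheta^2)/\sqrt n}\le Ce^{-u/(2\sqrt n)}+Ce^{-cn}.
\]
By Lemma~\ref{lem:transfer}(ii), some edge length $s$ of $T$ satisfies $\int\Phi(s|\xi|)\,d\nu\ge2/k^2$. Since $s^2\ge2m/\kappa$, we have $|\Phi(s|\xi|)|\le k^{-2}$ whenever $|\xi|\ge C\sqrt\kappa\log k$. So the ball of this radius has $\nu$-measure at least $k^{-2}$, and $\alpha\ge\exp(-C\kappa\log^2k)$. This contradicts~\eqref{eq:alpha} when $n\ge C\kappa^7k$. Hence $\E^n\Longrightarrow(T;T)$. The space of equivalence relations on $\E^n$ is compact, so a finite subset has the same property. This proves Theorem~\ref{thm:canonical}.\qed

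\section{Concluding remarks}\label{sec:remarks}
We record two further consequences.

\begin{itemize}
\item \textbf{Arbitrary simplices.} A $k$-vertex simplex with circumradius $\rho$ and least height $h$ is $(4k\rho^2/h^2)$-balanced. To see this, place its vertices $p_i$ in $\R^{k-1}$ with circumcenter $0$, and put $t_i=(p_i,\rho)$. The $i$-th barycentric coordinate has the form $\ip{w_i}x+b_i$ with $|w_i|\le1/h$ and $|b_i|\le\rho/h$. The vectors $(w_i,b_i/\rho)$ form the basis dual to $(t_i)$, so $\tr G^{-1}\le4k\rho^2/h^2$. Also $\tr G=k\le4k\rho^2/h^2$. By Theorem~\ref{thm:canonical}, every simplex has a canonical witness in dimension polynomial in $k$ and $\rho/h$. This answers the dimension part of the question in~\cite{GSXY}.

\item \textbf{Density form.} Let $T$ be $\kappa$-balanced with $k$ vertices, and let $n\ge C_1\kappa^7k$. Every measurable subset of $\R^n$ of upper Banach density greater than $\exp(-c_1n/\kappa^6)$ contains a copy of every dilate of $T$. Indeed, density is unchanged by scaling. By the Cauchy--Schwarz inequality, Theorem~\ref{thm:density} then applies to the part of the set in a suitable large cube.
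\end{itemize}

We have not optimized the power of $\kappa$, and the compactness argument gives no bound on $|W|$. It would be interesting to know whether, for fixed $\kappa$ and $\varepsilon>0$, dimension $(1+\varepsilon)k+O_{\kappa,\varepsilon}(\log r)$ already suffices. Our method needs $G$ to be nonsingular, and it does not address the question in~\cite{KSZ} of whether every Ramsey set is exponentially Ramsey.

\end{document}
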